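\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\ECe}{\mathrm{EC}_\ep}
\newcommand{\PCe}{\mathrm{PC}_\ep}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of the Extended First Epsilon Theorem\\
with its Bound on Herbrand Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended first epsilon theorem turns a proof in Hilbert's
$\ep$-calculus into a Herbrand disjunction. Moser and Zach bounded the
length of this disjunction by a tower of exponentials which depends only on
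the number of critical formulas. This paper gives a short proof of the
theorem together with a slightly smaller bound. The stepwise transformation
of proofs is replaced by a one-line recursion for a set of term
replacements, from which both the disjunction and its length can be read off.
\end{abstract}

\section{Introduction}

In Hilbert's $\ep$-calculus \cite{HB} the work of the quantifiers is done by
terms. The term $\ep_x A(x)$ is meant to name a witness for $A$, if there is
one, and this intention is expressed by the \emph{critical formulas}
\[
  A(t) \to A(\ep_x A(x)).
\]
Propositional logic with these formulas as its only further axioms suffices
to interpret the predicate calculus.

The basic fact about critical formulas is that they can be eliminated.
Hilbert treated the simplest case in the 1920s, and the general case is due to
Bernays and Ackermann (see \cite{Zach04} for the history). The result is the
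\emph{extended first $\ep$-theorem}: if the $\ep$-calculus proves an instance
of a formula $E$ without bound variables, then some disjunction of $\ep$-free
instances of $E$ is a tautology. Moser and Zach \cite[Theorem~16]{MZ} showed
that $2_{2c}^{3c}$ disjuncts suffice. Here $c$ is the number of critical
formulas in the proof plus one, $2_0^x = x$, and $2_{i+1}^x = 2^{2_i^x}$.
They also showed that a tower of height linear in $c$ cannot be avoided.

Our aim is a simpler proof of this theorem, bound included. Bernays's
argument, which Moser and Zach analyze, selects a critical $\ep$-term of
maximal rank and, among these, of maximal degree. It makes copies of the proof
in which this term is replaced, and merges them. Each such step alters and
multiplies the critical formulas of the same rank which are still to be
eliminated. One must therefore check that they keep their $\ep$-terms, and
follow their number, their distribution over those terms, and the length of
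the end formula through the iteration. The same order of elimination is used
in later treatments \cite{Zach17,MM,BZ,BG}. Hetzl \cite{Hetzl} has simplified
the $\ep$-theorems in another respect, using expansion proofs to dispense with
prenexification and Skolemization; neither operation is involved in the
theorem considered here.

We divide the critical formulas into layers, and leave those of the top layer
unchanged while we work on it. Say that a set $H$ of term replacements
\emph{solves} a set $\Gamma$ of formulas if each truth-value assignment
satisfies $h\Gamma$ for some $h \in H$. Put aside the formulas
$A(t_i) \to A(e)$ which belong to a \emph{shortest} $\ep$-term $e$ of the
layer, and let $H'$ solve the others. Then
\[
  H' \;\cup\; \bigcup_i H'\,[e \gets t_i]\,H'
\]
solves the whole layer, because no member of $H'$ changes $A(e)$. This
recursion also gives the size of the solution. No proof is transformed, and
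the measures of degree, order and width used in \cite{MZ} are not needed.

Several ingredients are old. The case distinction on the $A(t_i)$ is
Hilbert's \emph{Ansatz}. Working downwards through layers is the strategy of
\cite{HB}, where the layers are given by rank; we use a non-recursive
substitute for rank, and our Lemma~\ref{l:occ} corresponds to the first step in
the proof of \cite[Lemma~13]{MZ}. Correcting one $\ep$-term and then solving
again for the terms that may depend on it is an idea of the
$\ep$-substitution method \cite{Ack,Avigad}, which Mints \cite{Mints} has
carried over to predicate logic. What we add is the recursion above, as a
purely propositional construction, and the short count it permits.

Sections~\ref{s:syntax} and~\ref{s:axioms} fix the notation.
Section~\ref{s:embed} contains the standard embedding of the predicate
calculus, which is used only for the corollaries. The theorem is proved in
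Section~\ref{s:first}. As in \cite{MZ}, there are no equality axioms for
$\ep$-terms.

\section{The Epsilon Calculus: Syntax}\label{s:syntax}

Free variables $a, b, \dots$ are kept apart from bound variables
$x, y, \dots$. \emph{Semiterms} and \emph{semiformulas} are generated from
the variables by function symbols, predicate symbols, the connectives
$\lnot, \land, \lor, \to$, the quantifiers, and the rule that $\ep_x A(x)$ is
a semiterm (an \emph{$\ep$-expression}) whenever $A(x)$ is a semiformula.
They are \emph{terms} and \emph{formulas} if every bound variable in them is
bound by an operator within them. An \emph{$\ep$-term} is an $\ep$-expression
which is a term. No operator may rebind a variable inside the scope of that
variable. Bound variables are renamed whenever a substitution requires it,
and $\equiv$ denotes identity up to such renaming.

A \emph{subterm} of an expression is an occurrence in it of a semiterm which
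is itself a term. Thus a proper subterm of $\ep_x A(x)$ never contains~$x$.
The \emph{length} of an expression is its number of symbols. A formula
$E(a_1,\dots,a_m)$ is \emph{elementary} if it contains neither quantifiers
nor $\ep$. Its \emph{instances} are the formulas $E(s_1,\dots,s_m)$, where
the terms $s_j$ may contain $\ep$.

\begin{definition}
Let $e$ be an $\ep$-term and $t$ a term, both without quantifiers. The
\emph{simple replacement} $[e \gets t]$ puts $t$ in place of all occurrences
of $e$ in an expression, simultaneously. A \emph{replacement} is a finite
composition of simple replacements; the empty composition is $\id$.
\end{definition}

Distinct occurrences of $e$ are disjoint, so this is well defined, even if $t$
contains $e$. We compose from right to left, $ghF \equiv g(h(F))$, and extend
the notation to sets: $H\Gamma = \{hF : h \in H,\ F \in \Gamma\}$, and
similarly for $h\Gamma$, $gH$ and $HgH$. If $E$ is elementary, every $\ep$-term
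in $E(s_1,\dots,s_m)$ lies within one of the $s_j$. Hence replacements take
instances of $E$ to instances of~$E$.

\section{Axiomatization of the Epsilon Calculus}\label{s:axioms}

\begin{definition}
The \emph{elementary calculus} $\EC$ has the elementary tautologies as axioms
and modus ponens as its rule. The \emph{pure epsilon calculus} $\ECe$ admits
all quantifier-free formulas. Its axioms are the tautologies and the critical
formulas $A(t) \to A(e)$, where $e \equiv \ep_x A(x)$, and its rule is modus
ponens. Each critical formula is taken together with a specified such term
$e$, to which it \emph{belongs}.

The calculus $\PCe$ admits quantifiers as well. It adds the \emph{quantifier
axioms} $A(t) \to \exists x\,A(x)$ and $\forall x\,A(x) \to A(t)$, and the
rules leading from $B \to C(a)$ to $B \to \forall x\,C(x)$ and from
$C(a) \to B$ to $\exists x\,C(x) \to B$. Proofs are sequences of formulas. The
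\emph{eigenvariable} $a$ of such an inference serves as eigenvariable only
once, and occurs neither in its conclusion nor in any later line.

The \emph{critical count} $\cc(\pi)$ is one more than the number of distinct
critical formulas and quantifier axioms in the proof~$\pi$.
\end{definition}

A \emph{valuation} $v$ assigns truth values to the quantifier-free atomic
formulas, subject to no constraint, and is extended by the truth tables. We
write $\Gamma \models F$ if every valuation satisfying $\Gamma$ satisfies $F$.
Two remarks will be used throughout.

First, if $\ECe \vdash_\pi F$ and $\Gamma$ is the set of critical formulas in
$\pi$, then $\Gamma \models F$ and $|\Gamma| + 1 = \cc(\pi)$. Second, let $h$
be any operation which takes atomic formulas to atomic formulas and commutes
with the connectives, for example a replacement or a substitution for free
variables. For every valuation $v$, the map $F \mapsto v(hF)$ is again a
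valuation. Hence
\begin{equation}\label{e:pres}
  \Gamma \models F \quad\text{implies}\quad h\Gamma \models hF ;
\end{equation}
in particular, $h$ preserves tautologies.

\section{The Embedding Lemma}\label{s:embed}

The translation $F \mapsto F^\ep$ fixes variables, commutes with all symbols
other than the quantifiers, and removes these by
\[
  (\exists x\,A(x))^\ep \equiv A^\ep(\ep_x A^\ep(x)), \qquad
  (\forall x\,A(x))^\ep \equiv A^\ep(\ep_x \lnot A^\ep(x)).
\]
By induction on $A$, it introduces no free variables and satisfies
$A(t)^\ep \equiv A^\ep(t^\ep)$. The following is the part of
\cite[Lemma~7]{MZ} that we need; we include the usual argument.

\begin{lemma}[Embedding Lemma]\label{l:embed}
If $\PCe \vdash_\pi F$, then $\Gamma \models F^\ep$ for some set $\Gamma$ of
fewer than $\cc(\pi)$ quantifier-free critical formulas.
\end{lemma}

\begin{proof}
Let $\pi$ be $F_1,\dots,F_l$. The translation of a tautology is a tautology.
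The translation of a critical formula or quantifier axiom is a critical
formula or equivalent to one by contraposition. Let $\Gamma_0$ consist of the
critical formulas so obtained. We define substitutions $\sigma_i$, affecting
only the eigenvariables used up to line $i$, such that
$\sigma_i\Gamma_0 \models \sigma_i F_j^\ep$ for all $j \le i$.

Put $\sigma_0 = \id$. If $F_i$ is an axiom or follows by modus ponens, then
$\sigma_i = \sigma_{i-1}$ will do, by \eqref{e:pres}. Otherwise $F_i$ follows
from some $F_j$ by a quantifier rule with eigenvariable $a$. Neither formula
contains an earlier eigenvariable, so
$\sigma_{i-1}\Gamma_0 \models F_j^\ep$. Let $\tau$ substitute
$\ep_x \lnot C^\ep(x)$ for $a$ in the case of $\forall$, and
$\ep_x C^\ep(x)$ in the case of $\exists$. Put $\sigma_i = \tau\sigma_{i-1}$.
Then $\tau F_j^\ep \equiv F_i^\ep \equiv \sigma_i F_i^\ep$, and
\eqref{e:pres} gives the claim for~$i$.

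The last line contains no eigenvariable, and substitution for free variables
preserves critical formulas. So we may take $\Gamma = \sigma_l\Gamma_0$.
\end{proof}

\section{The First Epsilon Theorem}\label{s:first}

From now on, terms and critical formulas contain no quantifiers. We first
define the layers and record what a simple replacement does to a critical
formula.

\begin{definition}
An occurrence of the symbol $\ep$ in an $\ep$-term $e$ is \emph{exposed} if it
lies in no proper subterm of $e$. The \emph{weight} $\wt(e)$ is the number of
exposed occurrences. The weight of a critical formula is that of the term to
which it belongs.
\end{definition}

The weight does not change when proper subterms are replaced by other terms.
Indeed, neither the removed nor the inserted symbols are exposed, and each
surrounding semiterm is a term after the change just in case it was one
before.

\begin{example}
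Let $B(x) \equiv P(x, \ep_y Q(x,y))$. The term $d \equiv \ep_x B(x)$ has
weight $2$, whereas the longer term $e \equiv \ep_y Q(d,y)$ has weight $1$.
Although $e$ occurs neither in $B(x)$ nor in $d$, it occurs in
$B(d) \equiv P(d,e)$. The next lemma says that a term created by substitution
in this way always has smaller weight.
\end{example}

\begin{lemma}\label{l:occ}
Let $d \equiv \ep_x B(x)$ and $e$ be $\ep$-terms with $\wt(d) \le \wt(e)$, and
let $s$ be a term. Then every occurrence of $e$ in $B(s)$ is already present
in $B(x)$ or lies within one of the substituted copies of~$s$.
\end{lemma}

\begin{proof}
Otherwise $e \equiv c(s)$ for an $\ep$-expression $c(x)$ in $B(x)$ which
contains $x$. An exposed $\ep$ of $c(s)$ lies outside the copies of $s$, so it
comes from an $\ep$ of $c(x)$. The latter is exposed in $d$. For a proper
subterm of $d$ containing it would be free of $x$, hence would lie properly
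inside $c(x)$, and so would remain a proper subterm of $c(s)$. The initial
$\ep$ of $d$ is exposed too, and thus $\wt(d) > \wt(e)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:repl}
Let $e \equiv \ep_x A(x)$ and $d \equiv \ep_x B(x)$ be $\ep$-terms, and let
$\rho = [e \gets t]$.
\begin{enumerate}
\item[(a)] $\rho A(e) \equiv A(t)$.
\item[(b)] If $\wt(d) = \wt(e)$, $d \not\equiv e$, and $d$ is no longer than
  $e$, then $\rho B(d) \equiv B(d)$.
\item[(c)] If $\wt(d) < \wt(e)$, then $\rho$ takes every critical formula
  belonging to $d$ to a critical formula of the same weight.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:occ} in each case. (a) The term $e$ is too long to
occur in $A(x)$, so its only occurrences in $A(e)$ are those substituted for
$x$. (b) The term $e$ occurs neither in $d$ nor in its part $B(x)$, hence not
in $B(d)$. (c) Put $B'(x) \equiv \rho B(x)$. Then
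$\rho(B(s) \to B(d)) \equiv B'(\rho s) \to B'(\rho d)$. Since
$d \not\equiv e$, only proper subterms of $d$ are replaced, so
$\rho d \equiv \ep_x B'(x)$ and $\wt(\rho d) = \wt(d)$.
\end{proof}

\begin{theorem}[Extended First Epsilon Theorem]\label{t:main}
Let $E(a_1,\dots,a_m)$ be elementary, and suppose that
$\Gamma \models E(s_1,\dots,s_m)$, where $\Gamma$ is a set of $k$ critical
formulas of $p$ different weights. Then there are $\ep$-free terms $t^i_j$ such
that
\[
  \EC \vdash \bigvee_{i=1}^n E(t^i_1,\dots,t^i_m), \qquad n \le 2_{2p}^{k+1}.
\]
In particular, if $\ECe \vdash_\pi E(s_1,\dots,s_m)$, there is such a
disjunction with
\[
  n \;\le\; 2_{2\cc(\pi)-2}^{\cc(\pi)} \;\le\; 2_{2\cc(\pi)}^{3\cc(\pi)} .
\]
\end{theorem}

\begin{corollary}[First Epsilon Theorem]
If $E$ is elementary and $\PCe \vdash E$, then $\EC \vdash E$.
\end{corollary}

\begin{corollary}[Herbrand's Theorem]
If $E(a_1,\dots,a_m)$ is elementary and
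$\PCe \vdash_\pi \exists x_1 \dots \exists x_m\, E(x_1,\dots,x_m)$, then $\EC$
proves a disjunction of at most $2_{2\cc(\pi)-2}^{\cc(\pi)}$ $\ep$-free
instances of~$E$.
\end{corollary}

\begin{proof}[Proof of the corollaries]
The translation of $\exists x_1 \dots \exists x_m\, E(x_1,\dots,x_m)$ is an
instance of $E$, so Lemma~\ref{l:embed} and Theorem~\ref{t:main} give the
second corollary. The first is the case $m = 0$.
\end{proof}

It remains to prove Theorem~\ref{t:main}. We need one more notion and one
lemma.

\begin{definition}
A finite set $H$ of replacements \emph{solves} a finite set $\Gamma$ of
formulas if every valuation satisfies $h\Gamma$ for some $h \in H$.
\end{definition}

This says that $\bigvee_{h \in H} h\bigwedge\Gamma$ is a tautology. So, by
\eqref{e:pres}, if $H$ solves $\Gamma$ then so does $gH$, for every
replacement~$g$.

\begin{lemma}\label{l:solve}
Let $\Gamma$ be a set of $k$ critical formulas, all of the same weight. Then
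$\Gamma$ is solved by a set $H$ with $2|H| \le 2^{2^k}$. The members of $H$ are
composed of simple replacements $[e \gets t]$ in which $e$ is a term to which
some formula of $\Gamma$ belongs.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k = 0$ take $H = \{\id\}$. For $k > 0$, let $e$
be a shortest term to which a formula of $\Gamma$ belongs, and let
$A(t_i) \to A(e)$, for $1 \le i \le q$, be the formulas belonging to it. Let
$\Gamma'$ consist of the remaining $k - q$ formulas, and let $H'$ be the
solution of $\Gamma'$ given by the induction hypothesis. Put
$\rho_i = [e \gets t_i]$ and
\[
  H \;=\; H' \cup \bigcup_{i=1}^q H'\rho_i H' .
\]
By the choice of $e$ and Lemma~\ref{l:repl}(b), every $h' \in H'$ fixes $A(e)$.
Hence, by Lemma~\ref{l:repl}(a),
\begin{equation}\label{e:key}
  h\rho_i h' A(e) \;\equiv\; hA(t_i) \qquad\text{for all } h, h' \in H'.
\end{equation}

Given a valuation $v$, choose $h \in H'$ such that $v$ satisfies $h\Gamma'$. If
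$v$ makes every $hA(t_i)$ false, it satisfies $h\Gamma$. Otherwise it makes some
$hA(t_i)$ true. The set $h\rho_i H'$ also solves $\Gamma'$, so $v$ satisfies
$h\rho_i h'\Gamma'$ for some $h' \in H'$. By \eqref{e:key}, $v$ satisfies
$h\rho_i h' A(e)$ as well, and therefore all of $h\rho_i h'\Gamma$. Thus $H$
solves $\Gamma$.

Finally, since $2 \le q + 1 \le 2^q$,
\[
  2|H| \;\le\; 2(q+1)\,|H'|^2 \;\le\; (2|H'|)^{2^q}
       \;\le\; \bigl(2^{2^{k-q}}\bigr)^{2^q} \;=\; 2^{2^k}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider any set $\Gamma$ of critical formulas and any nonempty set $\Delta$ of
instances of $E$ such that
\[
  \Gamma \models \bigvee\Delta \qquad\text{and}\qquad |\Gamma| + |\Delta| \le N .
\]
Initially this holds with $\Delta = \{E(s_1,\dots,s_m)\}$ and $N = k+1$. If
$\Gamma$ is not empty, split it into the set $\Gamma_1$ of its formulas of
greatest weight and the remainder $\Gamma_0$. Let $H$ be the solution of
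$\Gamma_1$ given by Lemma~\ref{l:solve}. Then
\[
  H\Gamma_0 \models \bigvee H\Delta .
\]
For a valuation which satisfies $H\Gamma_0$ also satisfies $h\Gamma_1$ for some
$h \in H$. It therefore satisfies $h\Gamma$, and by \eqref{e:pres} it satisfies
$\bigvee h\Delta$.

The members of $H\Delta$ are instances of $E$. By Lemma~\ref{l:repl}(c), the
members of $H\Gamma_0$ are critical formulas, and only weights from $\Gamma_0$
occur among them. Since $|\Gamma_1| \le N - 1$,
\[
  |H\Gamma_0| + |H\Delta| \;\le\; N\,|H|
  \;\le\; 2^{2^{N-1}} \cdot 2^{2^{N-1}} \;=\; 2^{2^N}.
\]
So we have removed one weight, at the price of passing from $N$ to $2^{2^N}$.
After $p$ such steps no critical formula is left, and we have a tautological
disjunction of at most $2_{2p}^{k+1}$ instances of~$E$.

Now put one fixed free variable in place of all outermost $\ep$-terms. This
makes the instances $\ep$-free. By \eqref{e:pres} the disjunction remains a
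tautology, so it is an axiom of $\EC$. For the last assertion, let $\Gamma$ be
the set of critical formulas of $\pi$; then $p \le k = \cc(\pi) - 1$.
\end{proof}

\begin{example}
Let $E(a) \equiv P(a) \to P(f(a))$ and $e \equiv \ep_x \lnot P(x)$. The
instance $E(e)$ follows from the critical formula
$\lnot P(f(e)) \to \lnot P(e)$. Lemma~\ref{l:solve} gives
$H = \{\id, [e \gets f(e)]\}$, and hence the tautology $E(e) \lor E(f(e))$.
Putting $a$ for $e$ yields the Herbrand disjunction $E(a) \lor E(f(a))$.
\end{example}

\section{Conclusion and Further Work}

The construction is effective. Valuations serve only to verify it, and each
verification concerns finitely many atomic formulas. The replacements are
computed from the critical formulas alone, so the same ones serve for every
consequence of those formulas.

Open theories require no further argument. Suppose that an $\ECe$-proof of an
instance of $E$ also uses instances $P_1(\vec u_1), \dots, P_l(\vec u_l)$ of
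elementary axioms. Apply Theorem~\ref{t:main} to the elementary formula
$P_1(\vec b_1) \land \dots \land P_l(\vec b_l) \to E$, where the $\vec b_j$ are
disjoint lists of new variables. This gives a disjunction of $\ep$-free
instances of $E$, within the same bound, which follows in $\EC$ from $\ep$-free
instances of the axioms. The equality axioms for function and predicate
symbols are covered in this way.

The second $\ep$-theorem is derived from the extended first one in
\cite[Section~7]{MZ}, and we have nothing to add to that derivation or to the
lower bound in \cite[Section~6]{MZ}. Our upper bound still spends two
exponentials on each layer, and we do not know whether one would suffice. It
would also be of interest to find an analogue of Lemma~\ref{l:solve} for the
equality axioms for $\ep$-terms, whose elimination is analyzed by Miyamoto and
Moser \cite{MM}.

\end{document}
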